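# Odd Winding Numbers Require Delocalized Bulk States in the AIII Class above One Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In one dimension, the winding number $\nu$ of a disordered chiral insulator can be carried by localized states alone. We determine when this remains possible in odd dimensions $d\ge3$, for ensembles that are inversion symmetric on average and have no flat bands. A completely localized spectrum is compatible with every even $\nu$ and with no odd $\nu$. No spectral gap is assumed. For the $d$-dimensional version of the standard disordered AIII chain, we deduce that dynamical localization fails at a nonzero bulk energy throughout the odd phases. We also prove levitation and annihilation: a connected set of such energies starts in the weakly disordered band and reaches $E=0$ at finite disorder. The obstruction survives the breaking of chiral symmetry and yields bulk delocalization in axion insulators.

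---

A Chern insulator cannot be localized at all energies. This is known rigorously for Landau levels [1] and for lattice models, where paths in the disorder-energy plane joining different Chern numbers must cross a delocalized point [2]. Mondragon-Shem, Hughes, Song and Prodan found that the chiral class AIII behaves differently [3]. In their chain, $\nu=1$ coexists with a completely localized spectrum, and delocalization occurs only at $E=0$ on the phase boundary. The quantization of their real-space invariant has since been proved in all odd dimensions [4], as has the one-dimensional bulk-edge correspondence [5]. Ref. [3] ends by asking whether its phenomena occur in higher dimensions.

The evidence so far points both ways. Simulations of three-dimensional AIII models show extended states that levitate and annihilate [6]. On the other hand, every AIII phase has a completely localized representative [7,8], so $\nu$ alone cannot force such states. Lapierre *et al.* classify these representatives by $\mathbb Z\times\mathbb Z$, using the winding of the eigenvector matrices, and find a parity obstruction in class DIII, where time reversal is exact [8].

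In this Letter we reconcile these findings through a symmetry that holds only on average. Such symmetries are known to protect surface states [9], and were argued to protect bulk states of axion insulators [10]. We combine that idea with the eigenbasis index of Ref. [8]. The parity law, the energy-resolved invariant behind it, and the levitation theorem are, to our knowledge, new.

Let $d\ge3$ be odd, and let $\gamma_1,\dots,\gamma_d$ be anticommuting Hermitian unitaries of size $q=2^{(d-1)/2}$. Our model is $H=\begin{pmatrix}0&A\\A^\dagger&0\end{pmatrix}$ on $\mathbb Z^d$, with nonzero blocks

$$
A(x,x)=m_x+b\,t_{x,0}\gamma_d,\quad A(x,x+e_j)=t_{x,j}\frac{1+\gamma_j}2,\quad A(x+e_j,x)=t_{x,j}\frac{1-\gamma_j}2. \tag{1}
$$

Here $t_{x,j}=1+W_1\omega_{x,j}$ and $m_x=m+W\omega'_x$, and all $\omega,\omega'$ are independent and uniform on $[-\frac12,\frac12]$. For $d=1$ and $b=0$, Eq. (1) is the chain of Ref. [3] up to a gauge transformation. The real parameter $b$ breaks the time-reversal symmetry otherwise present for $d=3$.

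With $W_1=W=b=0$, the symbol is $A_0(k)=m+\sum_j(\cos k_j+i\gamma_j\sin k_j)$, and $|\nu|=1$ for $d-2<|m|<d$ [4]. The scalar $A_0^\dagger A_0$ is affine in each $\cos k_j$, so it is smallest at some $k\in\{0,\pi\}^d$. The disordered model therefore has no spectrum in $(-g,g)$, and keeps the clean $\nu$, as long as

$$
g=\min_{0\le n\le d}|m+d-2n|-\tfrac12(W+dW_1)-|b|(1+\tfrac12W_1)>0 .
$$

More generally, we consider measurable families $O_\omega$ of bounded operators on $\ell^2(\mathbb Z^d;\mathbb C^N)$, over a standard probability space. Let $T_a$ be the translations and $(\mathcal I\psi)(x)=\iota\psi(-x)$, with $\iota$ unitary. A family is *symmetric* if

$$
T_aO_\omega T_a^\dagger=O_{\tau_a\omega},\qquad \mathcal IO_\omega\mathcal I^\dagger=O_{\rho\omega},
$$

where $\tau$ is an ergodic action and $\rho$ preserves the probability. No single sample needs to be inversion symmetric. For chiral families we require that $\iota$ anticommute with $S=\mathrm{diag}(1,-1)$. Model (1) qualifies, also for $d=1$: $\iota$ exchanges the two blocks and $\rho$ permutes the random variables. Statements about samples hold almost surely.

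The invariant is defined using an auxiliary copy of $\mathbb C^q$. For $z\in(\mathbb Z+\frac12)^d$, put

$$
\pi(y)=\tfrac12\Big(1+\frac{\gamma\cdot y}{|y|}\Big),\qquad \Pi_z=\sum_x|x\rangle\langle x|\otimes\pi(x-z).
$$

The differences $\Pi_z-\Pi_{z'}$ are compact. We call an operator *local* if its commutator with $\Pi_z$ is compact. For projections with compact difference, let

$$
\mathrm{ind}(p,p')=\dim\ker(p-p'-1)-\dim\ker(p-p'+1).
$$

This index satisfies $\mathrm{ind}(p,p'')=\mathrm{ind}(p,p')+\mathrm{ind}(p',p'')$, vanishes if $\|p-p'\|<1$, and equals the difference of ranks in finite dimension [11]. If $\ker H=0$ and the unitary $U$ in $A=U|A|$ is local, we set

$$
\nu=\mathrm{ind}(U\Pi_zU^\dagger,\Pi_z).
$$

In a spectral or mobility gap this equals, up to sign, the real-space winding number of Ref. [3], by the index theorem of Ref. [4].

Write $\langle y\rangle=(1+|y|^2)^{1/2}$, and let $\chi_R$ project onto $|x|\le R$. The states in an energy interval are *localized* if they have an orthonormal eigenbasis $\psi_j$, with centers $y_j\in\mathbb Z^d$, such that

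$$
\sum_j\langle y_j\rangle\sum_{|x-y_j|>\langle y_j\rangle^\beta}|\psi_j(x)|^2<\infty\quad\text{for some }0<\beta<d^{-2}. \tag{2}
$$

This is much weaker than semi-uniform exponential localization. An eigenspace with projection $P_E$ is *thin* if $\mathrm{Tr}\,\chi_RP_E=O(R^{d-1})$. Thinness only serves to exclude flat bands. It holds for any finite multiplicity. Model (1) with $W>0$ has thin eigenspaces and $\ker H=0$ (Appendix B).

**Theorem 1.** *Let $d\ge3$ be odd.*

*(a) Let $H$ be a symmetric chiral family with $\ker H=0$ and thin eigenspaces. If its positive-energy states are localized, then $\nu$ is defined and even.*

*(b) Every even $\nu$ is realized by such a family with exponentially decaying hopping. Without average inversion symmetry, every integer is realized.*

Let $H_L$ be the restriction of $H$ to the cube $\Lambda_L$ of side $L\in6\mathbb N$. An energy $E$ is *regular* if, for every $\theta>0$,

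$$
\limsup_{L\to\infty}\ \mathbb P\big\{\|1_{\partial\Lambda_L}(H_L-E)^{-1}1_{\Lambda_{L/3}}\|<L^{-\theta}\big\}=1, \tag{3}
$$

and *critical* otherwise. Given a Wegner estimate, this is the dichotomy of Germinet and Klein [12,13], recalled in Appendix D. The states near a regular energy are localized. Every neighborhood of a critical energy contains a compact interval $I$ such that, for some $n$,

$$
\mathbb E\sup_t\sum_x\langle x\rangle^n\big\|\big(e^{-itH}1_I(H)\big)(x,0)\big\|^2=\infty. \tag{4}
$$

**Theorem 2.** *In model (1), fix odd $d\ge3$, $m$, $b$ and $W_1>0$. Let $\mathcal C$ be the set of critical pairs $(W,E)\in(0,\infty)^2$.*

*(a) Suppose that, at some $W$, the states with $0<E<\epsilon$ are localized or absent and $\nu$ is odd. Then $(W,E)\in\mathcal C$ for some $E\ge\epsilon$.*

*(b) There is $W_b<\infty$ such that $\mathcal C$ has no points with $W\ge W_b$.*

*(c) Let $d-2<|m|<d$, and let $g>0$ at $W=W_a>0$. Then $\mathcal C$ contains a connected set that meets $W=W_a$ at an energy $E\ge g$ and accumulates at a point $(W_*,0)$ with $W_a<W_*\le W_b$.*

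Chiral symmetry reflects the set in (c) to negative energies, and the two copies meet at $(W_*,0)$. This is levitation and annihilation.

**Corollary.** *Take model (1) with $W_1=W=0$, $d-2<|m|<d$ and $g>0$. Add an i.i.d. scalar potential with bounded density and norm below $g$. Then there is a critical energy on each side of the gap.*

For $d=3$ and $b\neq0$ this is a disordered axion insulator, so the Corollary proves bulk delocalization of the kind proposed in Ref. [10].

The proofs rest on a parity that can be attached to projections. Let $P$ be a symmetric family of local projections. A *splitting* of $P$ is a projection $p\le P\otimes1$ with $p-P\Pi_zP$ compact. One example is $p^0=1_{(1/2,1]}(P\Pi_zP)$. Since $\pi(-y)=1-\pi(y)$, we have

$$
\mathcal I\Pi_z\mathcal I^\dagger=1-\Pi_{-z}. \tag{5}
$$

Thus, if $p$ splits $P_\omega$, then $\bar p=\mathcal I(P_\omega-p)\mathcal I^\dagger$ splits $P_{\rho\omega}$, and $\mathrm{ind}(\bar p,\bar p')=-\mathrm{ind}(p,p')$.

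A *label* of $P$ is a real function $\mu_\omega$ on splittings, with $\mu_\omega(p^0_\omega)$ measurable, such that

$$
\mu_\omega(p)-\mu_\omega(p')=\mathrm{ind}(p,p'),\quad \mu_{\tau_a\omega}(T_apT_a^\dagger)=\mu_\omega(p),\quad \mu_{\rho\omega}(\bar p)=-\mu_\omega(p). \tag{6}
$$

We call $P$ *even* if it has a label with values in $\mathbb Z$, and *odd* if it has one with values in $\mathbb Z+\frac12$. Five facts will be used.

1. **No $P$ is both even and odd.** The difference of two labels depends only on $\omega$. It is translation invariant, hence constant. It also changes sign under $\rho$, hence vanishes.
2. **If $P=P_1+P_2$ with $P_1$ local and $P_2$ even, then $P$ is odd exactly when $P_1$ is.** The relation $\mu(p_1+p_2)=\mu_1(p_1)+\mu_2(p_2)$ determines either of $\mu,\mu_1$ from the other, compatibly with Eq. (6).
3. **An energy window of localized states with thin eigenspaces is even** (Appendix A). This holds for any symmetric self-adjoint family, chiral or not.
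4. **Parity is constant along a path $P_t$** that is strongly continuous, with $[P_t,\Pi_z]$ compact and norm continuous (Appendix C).
5. **Parity is invariant under on-site congruence** (Appendix C). Let $K$ be symmetric, self-adjoint and of finite range, with localized states and a Lipschitz integrated density of states near $0$. Let $B$ be symmetric and on-site, with $\frac12\le B\le\frac32$. Then the positive spectral projections of $K$ and $B^{-1/2}KB^{-1/2}$ are joined by a path as in Fact 4.

To prove Theorem 1(a), let $P=1_{(0,\infty)}(H)=\frac12\begin{pmatrix}1&U\\U^\dagger&1\end{pmatrix}$ and $S_\pm=\frac12(1\pm S)$. Suppose for now only that $P$, or equivalently $U$, is local. The partial isometries $V_\pm=\sqrt2\,PS_\pm$ map the two chiral subspaces onto $\mathrm{Ran}\,P$, and $V_+^\dagger V_-=U$. They give two splittings,

$$
p_z^\pm=V_\pm\Pi_zV_\pm^\dagger,\qquad \mathrm{ind}(p^-_z,p^+_z)=\nu .
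$$

For $d\ge3$ every $\pi(y)$ has rank $q/2$. Summing over sites therefore gives

$$
\mathrm{ind}(p_z^\pm,p_{z'}^\pm)=\mathrm{ind}(S_\pm\Pi_z,S_\pm\Pi_{z'})=0. \tag{7}
$$

Inversion exchanges $S_+$ and $S_-$, so Eq. (5) gives $\overline{p_z^\pm}=p^\mp_{-z}$. Consequently

$$
\mu(p)=\tfrac12\big[\mathrm{ind}(p,p_z^+)+\mathrm{ind}(p,p_z^-)\big]=\mathrm{ind}(p,p_z^-)+\frac\nu2 \tag{8}
$$

is independent of $z$ and satisfies Eq. (6). Thus *$P$ has the parity of $\nu$*. If the states are localized, Fact 3 makes $P$ local and even. Fact 1 then proves (a).

This also explains the exception found in Ref. [3]. For $d=1$, $\pi(y)$ is $0$ or $1$. Moving $z$ past a state changes the index, and Eq. (7) fails.

For Theorem 1(b) we adapt the construction of Ref. [8]. Let $u$ be the unitary part of $A_0$ at $m=d-1$. Its symbol is analytic, has winding $\pm1$, and obeys $u(-k)=u(k)^\dagger$. Let $D$ multiply by i.i.d. scalars uniform on $[1,2]$. Then $A=u^nDu^n$ defines a symmetric family with $U=u^{2n}$. Its eigenvectors are $(u^n\delta,\pm u^{-n}\delta)/\sqrt2$, where $\delta$ runs over the site orbitals. They decay exponentially, uniformly in $\delta$, and the eigenvalues have multiplicity $q$. If the symmetry is dropped, $A=u^nD$ gives every integer.

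We turn to Theorem 2. If all $E\ge\epsilon$ were regular, compactness would make all positive-energy states localized, contradicting Theorem 1. This proves (a). Appendix D proves (b). It also shows that the regular pairs form an open set containing all pairs outside the spectrum.

For (c), we claim that oddness of $P_{W,E}=1_{(E,\infty)}(H_W)$ is constant on each component of the regular set. The difficulty is that infinitely many levels cross $E$ when $W$ changes. We handle this by converting a change of disorder into a change of energy.

Two points of a component can be joined inside it by a polygon whose sides have the form $(W+\kappa s,E+s)$, with $0\le s\le s_1$ and $\kappa=\pm1$. The operator $\partial_WH$ is on-site and has norm at most $\frac12$. Put $B=1-\kappa\,\partial_WH$ and $\tilde H=B^{-1/2}(H_W-E)B^{-1/2}$. Then

$$
\tilde H-s=B^{-1/2}\,(H_{W+\kappa s}-E-s)\,B^{-1/2}, \tag{9}
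$$

in finite as well as infinite volume. Near $[0,s_1]$, the symmetric nearest-neighbor family $\tilde H$ thus inherits the Wegner estimate, regularity, and the hypothesis of Appendix B. By Fact 3, $1_{(0,s_1]}(\tilde H)$ is even. By Fact 2, $1_{(0,\infty)}(\tilde H)$ is odd exactly when $1_{(s_1,\infty)}(\tilde H)$ is. Fact 5, applied to Eq. (9) at $s=0$ and $s=s_1$, proves the claim.

Now consider the rectangle $[W_a,W_b]\times[\epsilon,E_1]$, with $0<\epsilon<g/2$ and $E_1$ above all the spectra. On the arc $\{W_a\}\times[\epsilon,g/2]$ the projection is odd, by Eq. (8). On the top edge it is zero, hence even. The right edge is regular and touches the top edge. No regular path therefore joins the first arc to the top or right edge.

By planar duality, $\mathcal C$ contains a compact connected subset of the rectangle joining $\{W_a\}\times[g/2,E_1]$ to the bottom edge. Its points with $W=W_a$ have $E\ge g$, because the gap is regular. A subsequential Hausdorff limit as $\epsilon\to0$ is a continuum $\Gamma\subset\mathcal C\cup\{E=0\}$ joining such a point to the axis. By the boundary bumping theorem, the component of $\Gamma\setminus\{E=0\}$ through that point accumulates on the axis. The accumulation point has $W_*>W_a$, since the gap persists near $W_a$. This proves (c).

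For the Corollary, switch on the scalar potential linearly. The gap stays open, so the positive projection is local and norm continuous, and it remains odd by Fact 4. The usual Wegner estimate and Appendix B apply. If all positive energies were regular, Fact 3 would make this projection even. The same argument applies to $-H$.

In conclusion, for ensembles with average inversion symmetry, the completely localized topological phase of Ref. [3] has a higher-dimensional counterpart precisely when $\nu$ is even. For $|\nu|=1$, the same model that is completely localized in one dimension undergoes levitation and annihilation in every higher odd dimension. Delocalization here means Eq. (4). We do not prove continuous spectrum, decide whether $\mathcal C$ has interior, or treat the even phases of model (1).

## Appendix A: Proof that Localized Windows Are Even

Let $(\psi_j,y_j)$ satisfy Eq. (2) and span $\mathrm{Ran}\,P$. Let $P_J$ project onto a subfamily $J$. All but finitely many $\psi_j$ have at least half their weight within $\langle y_j\rangle^\beta$ of $y_j$. Hence

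$$
\#\{j\in J:|y_j|\le R\}\le2\,\mathrm{Tr}\,\chi_{2R+1}P_J+O(1). \tag{A1}
$$

In particular $|y_j|\to\infty$, and Eq. (2) survives translations if $\beta$ is slightly increased. Define

$$
p_z=\sum_j|\psi_j\rangle\langle\psi_j|\otimes\pi(y_j-z).
$$

For any radii $r_j\ge1$, let $\varepsilon_j$ be the norm of $\psi_j$ on $|x-y_j|>r_j$. Then

$$
\|(\Pi_z-p_z)P_J\|\le C\sup_{j\in J}\frac{r_j^{1+d/2}}{|y_j-z|}+\Big(\sum_{j\in J}\varepsilon_j^2\Big)^{1/2}. \tag{A2}
$$

To see this, apply the operator to $\xi=\sum_{j\in J}\psi_j\otimes c_j$. At $x$ the result is

$$
\sum_{j\in J}\psi_j(x)\otimes[\pi(x-z)-\pi(y_j-z)]c_j ,
$$

and the bracket has norm at most $\min(1,|x-y_j|/|y_j-z|)$. The terms with $|x-y_j|>r_j$ have total $\ell^2$ norm at most $\sum_j\varepsilon_j|c_j|$. For the others, use Cauchy–Schwarz and Bessel's inequality $\sum_j|\psi_j(x)|^2\le N$. Their squared norm is at most $C\sum_jr_j^{d+2}|y_j-z|^{-2}|c_j|^2$. This proves Eq. (A2).

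Note that $\beta(1+d/2)<1/d$. Taking $r_j=\langle y_j\rangle^\beta$ and $J=\{j:|y_j|>R\}$ gives

$$
\|(\Pi_z-p_z)P_J\|\le C_{\omega,z}R^{-1/2}. \tag{A3}
$$

So $\Pi_zP-p_z$ is compact, $P$ is local, and $p_z$ is a splitting. As in Eq. (7), equality of ranks gives $\mathrm{ind}(p_z,p_{z'})=0$, also for subfamilies.

Next, let $p'_z$ come from another localized eigenbasis or other centers. We show that $\mathrm{ind}(p_z,p_z')=0$. Both splittings commute with every eigenprojection $P_E$, so

$$
\mathrm{ind}(p_z,p'_z)=\sum_E\mathrm{ind}(p_zP_E,p'_zP_E),
$$

and each term is independent of $z$. Fix $E$ and a common $\beta$. By thinness and Eq. (A1), the two bases of this eigenspace have $O(R^{d-1})$ centers in $|y|\le2R$. Counting points, we find $z_R$ with $|z_R|\le R$ at distance at least $cR^{1/d}$ from all of them.

Apply Eq. (A2) at $z_R$ with $r_j=\max(\langle y_j\rangle,R)^\beta$. The first term is $O(R^{\beta(1+d/2)-1/d})$, and the second tends to zero by dominated convergence. Thus $\|(p_{z_R}-p'_{z_R})P_E\|\to0$, and the term for $E$ vanishes.

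It follows that $\mu(p)=\mathrm{ind}(p,p_z)$ depends on neither $z$ nor the basis. Translations map splittings of the form $p_z$ to splittings of the same form. So does inversion: $\bar p_z$ is built from the vectors $\mathcal I\psi_j$, the centers $-y_j$ and the point $-z$. Hence Eq. (6) holds.

Finally, the set $\{\omega:\mu_\omega(p^0_\omega)=k\}$ is the projection of a Borel set of triples $(\omega,\text{basis},\text{centers})$. It is analytic, and therefore measurable. So $\mu$ is an integer label.

## Appendix B: Bound on the Degeneracy of Eigenvalues

Let $K$ be translation covariant with range $r$, and let $K(x,y)$ depend only on i.i.d. variables within distance $r$ of $x$. Assume that, for each fixed $E$ in an interval $I$, there is almost surely no finitely supported eigenfunction of energy $E$. We show that all eigenspaces in $I$ are thin, and that each fixed $E\in I$ is almost surely not an eigenvalue.

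The hypothesis holds for model (1) with $W>0$, and in the Corollary. Indeed, for finite $F$, $\det(K_F-E)$ is a polynomial in the on-site variables, and it is nonzero when they are all large.

Let $\Sigma_F$ be the finite set of energies in $I$ having an eigenfunction supported in $F$. By independence and Fubini's theorem, almost surely $\Sigma_F\cap\Sigma_{F'}=\emptyset$ for all finite $F,F'$ more than $4r$ apart. If $E\in\Sigma_F$, restriction to the $4r$-neighborhood of $F$ is therefore injective on finitely supported eigenfunctions of energy $E$. These eigenfunctions thus span a finite-dimensional space, for every $E\in I$.

If an eigenfunction $\psi$ vanishes on the shell $R-2r<|x|\le R$, then $\chi_R\psi$ is a finitely supported solution at the same energy. Hence

$$
\mathrm{Tr}\,\chi_RP_E\le\mathrm{rank}\,\chi_RP_E\le CR^{d-1}+O(1),
$$

with $C$ nonrandom. For fixed $E$ the last term is almost surely absent. Averaging and dividing by $R^d$ then gives $\mathbb E\,\mathrm{tr}\,P_E(0,0)=0$, so $P_E=0$.

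## Appendix C: Proof of the Stability of the Parity

*Fact 4.* We express spectral flow as a winding number, as in Ref. [14]. The group $\mathcal G$ of unitaries of the form $1+\text{compact}$ has fundamental group $\mathbb Z$.

If $p-p'$ is compact and $a_s=(1-s)p+sp'$, then $e^{2\pi ia_s}$ is a loop in $\mathcal G$ of winding $\mathrm{ind}(p',p)$. Indeed, each dimension of $\ker(p'-p\mp1)$ contributes $\pm1$. On the complement, $(2a_s-1)^2=1-4s(1-s)(p-p')^2$ is invertible, so the loop avoids the eigenvalue $-1$ and is contractible.

Put $a_t=P_t\Pi_zP_t$. The product of a bounded, strongly continuous, normal family and a norm-continuous compact family is norm continuous. This applies first to

$$
a_t-a_t^2=P_t[P_t,\Pi_z][P_t,\Pi_z]^\dagger P_t ,
$$

and then to $e^{2\pi ia_t}-1=\phi(a_t)(a_t-a_t^2)$, where $\phi$ is entire.

Given splittings $p_0,p_1$ of $P_0,P_1$, go straight from $p_0$ to $a_0$, along $a_t$, and straight from $a_1$ to $p_1$. Exponentiating gives a loop in $\mathcal G$, whose winding $w(p_0,p_1)$ has these properties:

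- Changing an endpoint changes $w$ by the corresponding relative index, because self-adjoint compact perturbations of $a_0$ or $a_1$ form a convex set.
- Linear interpolation between $\Pi_z$ and $\Pi_{z'}$ shows that $w$ is independent of $z$. Hence it is translation invariant.
- Inversion replaces $a$ by $\mathcal I(P-a)\mathcal I^\dagger$. Since $e^{2\pi i(P-a)}=e^{-2\pi ia}$, it reverses $w$.

The winding is also measurable in $\omega$, being a locally constant function of the loop. Therefore $\mu_1(p_1)=\mu_0(p_0)+w(p_0,p_1)$ is independent of $p_0$ and is a label of the same parity.

*Fact 5.* Let $G=(K-i\eta)^{-1}$. We first show that

$$
\int_{\mathbb R}\|[G,\Pi_z]\|\,d\eta<\infty. \tag{C1}
$$

For large $\eta$ the integrand is $O(\eta^{-2})$. For small $\eta$, let $P$ be the localized window around $0$, with eigenvalues $E_j$. The Lipschitz bound gives $\mathbb E\,\mathrm{tr}\,|K|^{-1/2}(0,0)<\infty$, and hence

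$$
\sum_x\langle x\rangle^{-d-1}\,\mathrm{tr}\,|K|^{-1/2}(x,x)<\infty .
$$

Since $\sum_x\langle x\rangle^{-d-1}|\psi_j(x)|^2\ge c_\omega\langle y_j\rangle^{-d-1}$, we obtain $\ker K=0$ and $|E_j|\ge c'_\omega\langle y_j\rangle^{-2d-2}$.

The operator $G(1-P)$ is uniformly bounded, and $GP$ commutes with $p_z$. Separate the centers at $|y_j|=R$ and use Eq. (A3):

$$
\|[G,\Pi_z]\|\le C_{\omega,z}\big(R^{2d+2}+R^{-1/2}/|\eta|\big).
$$

The choice $R=|\eta|^{-1/(2d+3)}$ makes both terms integrable at $0$, which proves Eq. (C1).

Now let $B_t=1+t(B-1)$, $K_t=B_t^{-1/2}KB_t^{-1/2}$ and $G_t=(K-i\eta B_t)^{-1}$. We have $\|G_t\|\le2/|\eta|$, so $G_tG^{-1}$ and $G^{-1}G_t$ have norm at most $2$. Moreover,

$$
[G_t,\Pi_z]=-G_t[K,\Pi_z]G_t=(G_tG^{-1})[G,\Pi_z](G^{-1}G_t).
$$

This is compact because $K$ has finite range. Since $B_t$ commutes with $\Pi_z$, the resolvent formula for the sign function gives

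$$
[\operatorname{sgn}K_t,\Pi_z]=\frac1\pi\int_{\mathbb R}B_t^{1/2}[G_t,\Pi_z]B_t^{1/2}\,d\eta .
$$

By Eq. (C1) and dominated convergence, this commutator is compact and norm continuous in $t$. Finally, $\operatorname{sgn}K_t$ is strongly continuous, because $K_t$ is norm continuous and $\ker K_t=0$.

## Appendix D: Localization Estimates for the Model

We use the following results of Germinet and Klein in their lattice form; see also the review [15]. Let $K$ be a bounded ergodic nearest-neighbor operator whose restrictions to boxes more than a fixed distance apart are independent. On an open interval, assume the Wegner estimate

$$
\mathbb P\{\mathrm{dist}(E,\operatorname{spec}K_L)\le\eta\}\le Q\eta L^d .
$$

The other hypotheses of Refs. [12,13] are automatic for such lattice operators.

- **(M1)** There is $\bar L$, depending only on $d$, $Q$, the independence distance and a bound on the hopping, with this property. If the probability in Eq. (3) with $\theta=d+1$ exceeds $1-841^{-d}$ at one $L>\bar L$, then $E$ is regular [12].
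- **(M2)** Near a regular energy there is an orthonormal eigenbasis with $|\psi_j(x)|\le C_\omega\exp\big(C\ln^2\langle y_j\rangle-|x-y_j|^{1/2}\big)$ [12].
- **(M3)** At a critical energy, Eq. (4) holds [13].

The bound in (M2) implies Eq. (2), because Bessel's inequality allows only $O(R^d)$ centers in $|y|\le R$.

*Wegner estimate.* We use dilations, as in Ref. [16]. The matrix $H_L$ is linear in the $O(L^d)$ variables $\xi=(m_x,t_{x,j})$, and each enters with bounded rank. For $E,E'>0$, the eigenvalue counting function obeys $n_L(E';\xi)=n_L(E;\xi E/E')$.

The dilation changes each uniform law by $O(|E'/E-1|)$ in total variation. Couple the original and dilated variables optimally, one by one. The rank inequality then gives

$$
|\mathbb E\,n_L(E')-\mathbb E\,n_L(E)|\le CL^d\,|E'/E-1| .
$$

This yields the Wegner estimate and a Lipschitz integrated density of states, locally uniformly in $(W,E)\in(0,\infty)^2$.

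*Openness and gaps.* At fixed $L$, the probability in Eq. (3) is lower semicontinuous in $(W,E)$ by Fatou's lemma. Hence (M1) makes the regular set open.

If $E$ is outside the spectrum, $G=(H-E)^{-1}$ decays exponentially. For an orbital $\delta$ in $\Lambda_{L/3}$, we then have $(H_L-E)1_{\Lambda_L}G\delta=\delta+O(e^{-cL})$. The Wegner estimate gives $\|(H_L-E)^{-1}\|\le L^{d+1}$ with probability tending to one. So $E$ is regular.

*Large disorder.* We follow the decoupling method of Ref. [17]. Put $N=2q$ and $s=1/(2N)$. Let $f(v)=c\prod_i(v-a_i)/\prod_i(v-b_i)$ have at most $N$ zeros and $N$ poles, and set $f_*=|c|\prod_i\langle a_i\rangle/\prod_i\langle b_i\rangle$.

For $v$ uniform on $[-\frac12,\frac12]$, Hölder's inequality gives $\mathbb E|f|^s\le Cf_*^s$. If $\delta(v)$ is the distance to any set of at most four points, Jensen's inequality gives

$$
\mathbb E\,\delta^s|f|^s\ge e^{s\,\mathbb E\ln(\delta|f|)}\ge c_1f_*^s\ge c_2\,\mathbb E|f|^s. \tag{D1}
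$$

Now let $G=(H_L-E-i\eta)^{-1}$. Its entries are rational functions of $\omega'_y$ of this type. The eigenvalues of $H(y,y)$ are $\pm m_y\pm b\,t_{y,0}$, so their distance from $E$ has the form $W\delta(\omega'_y)$. The resolvent equation gives

$$
W\delta(\omega_y')\,\|G(x,y)\|\le1_{x=y}+C\sum_{y'\sim y}\|G(x,y')\| .
$$

By Eq. (D1), $h(y)=\mathbb E\|G(x,y)\|^s$ satisfies

$$
h(y)\le CW^{-s}\Big(1_{x=y}+\sum_{y'\sim y}h(y')\Big),
$$

with $C$ independent of $W,E,\eta$ and $L$. Once $CW^{-s}\le1/(4d)$, iteration gives $h(y)\le2^{-|x-y|}$. Fatou's lemma as $\eta\to0$ and Markov's inequality then give Eq. (3) for every $E>0$. This proves Theorem 2(b).
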